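\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\mon}{mon}
\DeclareMathOperator{\supp}{supp}
\newcommand{\monH}{\mon H_\infty(B_{\ell_r})}

\title{The threshold and the critical case\\ of monomial convergence on $\ell_r$, $2\le r<\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $2\le r<\infty$ and $\frac1s=\frac12+\frac1r$, and put
$L(u)=\limsup_n(\log n)^{-1/2}\|(u_k^*)_{k\le n}\|_s$.
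We prove that the monomial expansions of all bounded holomorphic functions on the unit ball of $\ell_r$ converge absolutely at $u$ if $\|u\|_r^r+L(u)^r<1$, and that this fails if $\|u\|_r^r+L(u)^r>1$. This disproves a conjecture of Bayart, Defant and Schl\"uters and gives its correct form. Both behaviours occur in the case of equality. There we give a series criterion which is necessary and sufficient whenever $u_n^*=O(n^{-1/s}(\log n)^{-1/r})$, and which for arbitrary $u$ is exact up to a factor $\sqrt{\log\log n}$. The main tool is a bound for majorant series in which the Hardy--Littlewood inequality takes the place of hypercontractivity.
\end{abstract}

\section{Introduction}

Let $H_\infty(B_{\ell_r})$ be the space of bounded holomorphic functions on the open unit ball of the complex space $\ell_r$, with the supremum norm $\|\cdot\|_\infty$. The Taylor series of the finite dimensional restrictions of such a function $f$ fit together into one formal series $\sum_\alpha c_\alpha(f)z^\alpha$, indexed by the finitely supported multi indices. Its convergence is not automatic, and following Defant, Maestre and Prengel \cite{DMP} one asks for a description of
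\[
\monH=\Big\{u\in B_{\ell_r}\,:\,\sum_\alpha|c_\alpha(f)u^\alpha|<\infty\ \text{ for all }f\in H_\infty(B_{\ell_r})\Big\}.
\]

For $r=1$ this set is the whole ball \cite{Le}. To describe what is known for $r\ge2$, write $u^*$ for the decreasing rearrangement of $|u|$, and put
\[
\frac1s=\frac12+\frac1r\,,\qquad
L(u)=\limsup_{n\to\infty}\frac1{\sqrt{\log n}}\Big(\sum_{k=1}^n(u_k^*)^s\Big)^{1/s}.
\]
For $r=\infty$, a point of the ball belongs to the set if $L(u)<1$ and does not if $L(u)>1$; see \cite{BDFMS}. For $2\le r<\infty$, the main result on holomorphic functions of Bayart, Defant and Schl\"uters \cite[Theorem 5.5]{BDS} states that
\begin{equation}\label{eq:bds}
\big(n^{-1/2}(\log(n+2))^{-\veps}\big)_n\cdot B_{\ell_r}\subset\monH\qquad(\veps>0),
\end{equation}
and that $\beta=1/r$ is the critical exponent for the sequences $(n^{-1/s}(\log(n+2))^{-\beta})_n$. They conjectured \cite[Remark 5.8]{BDS} that the threshold is again $L(u)=1$. The closest later result that we know is due to Galicer, Mansilla, Muro and Sevilla-Peris \cite{GMMS}. It concerns $1<r\le2$, and for $r=2$ it says that, with a certain constant $C>1$,
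\begin{equation}\label{eq:gmms}
\big\{u:\|u\|_2^2+C\,L(u)^2<1\big\}\subset\mon H_\infty(B_{\ell_2})\subset\big\{u\in B_{\ell_2}:L(u)\le1\big\}.
\end{equation}
Recently Wang \cite{W} solved the corresponding problem for two other classes on $\ell_r$, the homogeneous polynomials and the class of all holomorphic functions. Related questions for Lorentz spaces are the subject of the preprint \cite{Lor}, whose full text we have not been able to consult.

We show that for every $2\le r<\infty$
\begin{equation}\label{eq:main}
\big\{u:\|u\|_r^r+L(u)^r<1\big\}\subsetneq\monH\subsetneq\big\{u:\|u\|_r^r+L(u)^r\le1\big\}.
\end{equation}
Thus the conjectured necessary condition is true, while the conjectured sufficient condition is false, even for points of $B_{\ell_r}$. Most of our work goes into the critical surface $\|u\|_r^r+L(u)^r=1$. With the help of an extremal function $\phi$ of one variable, defined in \eqref{eq:phi}, we prove that $u\in B_{\ell_r}$ belongs to $\monH$ as soon as
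\begin{equation}\label{eq:series}
\sum_{n=1}^\infty\sum_{m=1}^\infty\frac{e^{-m/r}}{n^{3/2}\,m^{1/2}}\prod_{k=1}^n\phi\big(m^{1/r}u_k^*\big)<\infty .
\end{equation}
This condition is also necessary if $u^*$ is dominated by some multiple of the critical sequence $(n^{-1/s}(\log(n+2))^{-1/r})_n$. For all other $u$ it is necessary after the terms are divided by a factor which is $O(\sqrt{\log\log n})$. We do not know whether that factor can be dropped.

The idea is as follows. On monomials of degree close to $m$, the norm of $H_\infty(B_{\ell_r})$ may be replaced by a weighted supremum norm whose weight is a product over the coordinates. This accounts for the product in \eqref{eq:series}. It remains to gain a factor $n^{-1/2}$, where $n$ is the size of the last indices of a monomial. As in \cite{BDFMS,BPS}, we single out a fixed number of these indices. In those papers the Bohnenblust--Hille inequality is then combined with hypercontractivity, which costs a factor exponential in the degree. For finite $r$ it turns out that $\lceil r/2\rceil$ indices are enough to reach the exponent $2$ in the Hardy--Littlewood inequality. Parseval's identity then applies, and only a constant is lost (Theorem \ref{thm:upper}). For the converse we construct one random polynomial for each dyadic scale, in such a way that they are large on essentially disjoint parts of the ball (Theorem \ref{thm:lower}).

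The results on monomial convergence are collected in the last section. Theorem \ref{thm:series} is the series criterion and Theorem \ref{thm:threshold} is the threshold. Corollaries \ref{cor:power} and \ref{cor:mult} turn the assertions of \cite[Theorem 5.5]{BDS} for $2\le r<\infty$ into equivalences.

\section{Preliminaries}

Throughout, $2\le r<\infty$ is fixed, $s$ is as above, and
\[
\theta=\frac sr=\frac2{r+2}\,,\qquad p=\Big\lceil\frac r2\Big\rceil .
\]
We shall use that $1\le s<2$, $2s\le r$, $1-\theta=s/2$ and $2s-2=s(1-2/r)$. Positive constants $c,C$ depend only on $r$ and, when a point $u\in B_{\ell_r}$ has been fixed, on $u$. The same holds for the constants implied by $\asymp$ and $O$. The dyadic blocks are $\Gamma_0=\{1\}$ and $\Gamma_i=(2^{i-1},2^i]\cap\N$. For a sequence $z$ and a finite set $A$, we write $z_A$ for the restriction of $z$ to $A$, and $z^A=\prod_{k\in A}z_k$. We agree that $0^0=1$.

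All polynomials depend on finitely many variables. For $u\in B_{\ell_r}$ let
\[
M(u)=\sup\Big\{\sum_\alpha|c_\alpha(P)u^\alpha|\,:\,P\text{ a polynomial},\ \|P\|_\infty\le1\Big\}.
\]
Then $u\in\monH$ if and only if $M(u)<\infty$. One implication is the uniform boundedness principle. For the other, restrict $f$ to finitely many variables, take Fej\'er means of its homogeneous expansion, and use Fatou's lemma. Relabelling the variables shows that $M(u)=M(u^*)$, so we may always assume that $u=u^*$.

Call a sequence $(a_d)_{d\ge0}$ of nonnegative numbers \emph{admissible} if $\sum_da_d^2\rho^{2d}\le e^{2\rho^r/r}$ for all $\rho\ge0$. Taking $\rho^r=d$ we see that then
\begin{equation}\label{eq:ad}
a_d\le(e/d)^{d/r}\qquad(d\ge1).
\end{equation}
For $x\ge0$ define
\begin{equation}\label{eq:phi}
\phi(x)=\sup\Big\{\sum_{d\ge0}a_dx^d\,:\,(a_d)\text{ admissible}\Big\},\qquad\gamma(x)=\log\phi(x)-\frac{x^r}r\,.
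\end{equation}
The function $\phi$ is nondecreasing and $\phi(0)=1$.

\begin{lemma}\label{lem:phi}
The following estimates hold.
\begin{enumerate}
\item[(1)] $|\log\phi(x)-x^s/s|\le Cx^{2s}$ for $0\le x\le1$.
\item[(2)] $|\gamma(x)|\le C\log(1+x^s)$ and $|\gamma(x)-x^s/s|\le C\min(x^s,x^{2s})$ for $x\ge0$.
\item[(3)] $\log\phi(x)\ge cx^s$ for $x\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $\phi(x)\le e^{\rho^r/r}(1-x^2/\rho^2)^{-1/2}$ for all $\rho>x$. For $0<x\le1/2$ take $\rho^r=x^s$. Then $x^2/\rho^2=x^s$, and so $\log\phi(x)\le x^s/s+Cx^{2s}$. For $x\ge1/2$ take $\rho^r=x^r+1$, which gives $\phi(x)\le Cx^{r/2}e^{x^r/r}$.

For the lower bounds we use the inequality between weighted means,
\begin{equation}\label{eq:amgm}
\mu^{1-2/r}y^{2/r}\le\Big(1-\frac2r\Big)\mu+\frac2r\,y\qquad(\mu,y\ge0).
\end{equation}
With $\mu=x^s$ and $y=\rho^r$ it shows that the sequence with the two terms $a_0=e^{-(1/2-1/r)x^s}$ and $a_1=a_0x^{s-1}$ is admissible. Hence $\phi(x)\ge a_0(1+x^s)$ and $\log\phi(x)\ge x^s/s-x^{2s}/2$. The sequence whose only nonzero term is $a_d=(e/d)^{d/r}$ is admissible too. For $x\ge1$ the choice $d=\lfloor x^r\rfloor$ gives $\gamma(x)\ge-1/r$, and this is trivial for $x<1$. The lemma follows from these four bounds, the inequality $2s\le r$ and the monotonicity of $\phi$.
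\end{proof}

The extremal problem \eqref{eq:phi} is multiplicative.

\begin{lemma}\label{lem:tensor}
Let $(a_\alpha)_{\alpha\in\N_0^n}$ be a finitely supported nonnegative family such that $\sum_\alpha a_\alpha^2\rho^{2\alpha}\le e^{2\|\rho\|_r^r/r}$ for all $\rho\in[0,\infty)^n$. Then $\sum_\alpha a_\alpha x^\alpha\le\prod_{k\le n}\phi(x_k)$ for all $x\in[0,\infty)^n$.
\end{lemma}

\begin{proof}
For $n=1$ this is the definition. For $n\ge2$ write $\alpha=(d,\beta)$. For $\rho\in[0,\infty)^{n-1}$, Minkowski's inequality and the case $n=1$ give
\[
\Big(\sum_\beta\Big(\sum_da_{d,\beta}x_1^d\Big)^2\rho^{2\beta}\Big)^{1/2}
\le\sum_dx_1^d\Big(\sum_\beta a_{d,\beta}^2\rho^{2\beta}\Big)^{1/2}\le\phi(x_1)e^{\|\rho\|_r^r/r}.
\]
Now apply the induction hypothesis to the family $\phi(x_1)^{-1}\sum_da_{d,\beta}x_1^d$.
\end{proof}

To $u\in B_{\ell_r}$ and $m,n\in\N$ we attach the quantities
\begin{gather*}
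\kappa=1-\|u\|_r^r,\qquad S_n=\sum_{k\le n}(u_k^*)^s,\qquad
\Lambda_n=\log\Big(3+\max_{k\le n}k(\log k)^\theta(u_k^*)^s\Big),\\
E_{m,n}=e^{-m/r}\prod_{k\le n}\phi(m^{1/r}u_k^*),\qquad\Omega_n=\sum_{m=1}^\infty\frac{E_{m,n}}{\sqrt m}\,.
\end{gather*}
They are nondecreasing in $n$. By Lemma \ref{lem:phi}(2),
\begin{equation}\label{eq:crude}
\log E_{m,n}\le-\frac{\kappa m}r+C_0\,m^\theta S_n .
\end{equation}
If $u=u^*$ and $L(u)<\infty$, then, since $nu_n^s\le S_n$,
\begin{equation}\label{eq:decay}
S_n\le C(\log(n+1))^{1-\theta},\quad u_n^s\le C\,\frac{\log(n+1)}n,\quad
\sum_{k>n}u_k^r\le\sum_{k>n}u_k^{2s}\le\frac C{\sqrt n}\,,
\end{equation}
and consequently $\Lambda_n=O(\log\log n)$.

\section{Majorant series}

In this section we consider polynomials $F$ which satisfy
\begin{equation}\label{eq:fock}
|F(z)|\le e^{\|z\|_r^r/r}\qquad\text{for all }z\in\ell_r .
\end{equation}
If $F$ depends on $n$ variables, Parseval's identity and Lemma \ref{lem:tensor} bound its majorant series at $x$ by $\prod_{k\le n}\phi(x_k)$. Our main tool improves this by the square root of the dimension on every dyadic scale.

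\begin{theorem}\label{thm:upper}
Let $j_0\ge40$, and let $x$ be a nonnegative nonincreasing sequence such that
\begin{equation}\label{eq:hyp}
x_k^s\le k^{-1+\frac1{4p}}\qquad\text{for }k\ge2^{j_0-1}.
\end{equation}
Put $\Pi_j=\prod_{k\le2^j}\phi(x_k)$. Then every polynomial $F$ with \eqref{eq:fock} satisfies
\[
\sum_\alpha|c_\alpha(F)|x^\alpha\le C\,\Pi_{j_0}+C\sum_{j>j_0}2^{-j/2}\,\Pi_j\,,
\]
where $C$ depends only on $r$.
\end{theorem}

We first prove a weighted inequality with free parameters, and then choose the parameters.

\subsection{A weighted Parseval inequality}

We use the following case of the inequality of Hardy, Littlewood and Praciano-Pereira \cite{HL,PP}; see \cite{DS} for the polynomial form. For every $l\ge1$ there is a constant $C_l$ such that every $l$-homogeneous polynomial $Q$, in any number of variables, satisfies
\begin{equation}\label{eq:HL}
\Big(\sum_\alpha|c_\alpha(Q)|^2\Big)^{1/2}\le C_l\sup_{\|y\|_{2l}\le1}|Q(y)|.
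\end{equation}

\begin{lemma}\label{lem:key}
Let $F$ be a polynomial in $n'$ variables with \eqref{eq:fock}, let $x\in[0,\infty)^{n'}$, and let $I=\{n+1,\dots,n'\}$. For $k\in I$ let $\rho_k>x_k$ and $\delta_k>0$ satisfy $\delta_k\le\rho_k^r\le\frac12$ and $\sum_{k\in I}\delta_k\le3$. Put
\[
\eta_k=\frac{\delta_k^{1-1/p}}{\rho_k^r}\,,\qquad q_k=\frac{x_k^2}{\rho_k^2-x_k^2}\,,\qquad
W(A)=\sum_{T\subset A,\ |T|\le p}\eta^T\quad(A\subset I).
\]
Then for every family $\mathcal A$ of subsets of $I$
\[
\sum_{\alpha\,:\,I\cap\supp\alpha\in\mathcal A}|c_\alpha(F)|x^\alpha
\le C\prod_{k\le n}\phi(x_k)\ \exp\Big(\frac1r\sum_{k\in I}\rho_k^r\Big)\Big(\sum_{A\in\mathcal A}\frac{q^A}{W(A)}\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Write $c_\alpha=c_\alpha(F)$. Let $\rho_1,\dots,\rho_n\ge0$ be arbitrary, and let $|z_k|=\rho_k$ for all $k\le n'$. For $y\in\CC^I$ define
\[
G(y)=\sum_\alpha c_\alpha z^\alpha\prod_{k\in I}(1+\sqrt{\eta_k}\,y_k)^{\alpha_k}\exp\big(-\rho_k^r\sqrt{\eta_k}\,y_k\big).
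\]
For $r=2$ this is, up to scaling, the usual Weyl translate of $F$ in the Fock space. For $w\in\CC$ we have $\frac1r|1+w|^r\le\frac1r+\operatorname{Re}w+C(|w|^2+|w|^r)$. Hence \eqref{eq:fock} gives
\[
|G(y)|\le e^{\|\rho\|_r^r/r}\exp\Big(C\sum_{k\in I}\rho_k^r\big(\eta_k|y_k|^2+(\eta_k|y_k|^2)^{r/2}\big)\Big).
\]
Put $Y_k=\delta_k^{-1/p}|y_k|^2$, so that $\eta_k|y_k|^2=(\delta_k/\rho_k^r)Y_k$. Since $\delta_k\le\rho_k^r$ and $1\le r/2\le p$, the last sum is at most
\[
\sum_{k\in I}\delta_k(Y_k+Y_k^{r/2})\le2\sum_{k\in I}\delta_k(1+Y_k^p)\le6+2\|y\|_{2p}^{2p}.
\]
So $G$, and with it each of its homogeneous parts, is bounded by $Ce^{\|\rho\|_r^r/r}$ on the unit ball of $\ell_{2p}$. This ball contains that of $\ell_{2l}$ for $l\le p$. We apply \eqref{eq:HL} to the parts of degree at most $p$, and keep only the coefficients of the square-free monomials $y^T$:
\[
\sum_{T\subset I,\ |T|\le p}\eta^T\Big|\sum_\alpha c_\alpha z^\alpha\prod_{k\in T}(\alpha_k-\rho_k^r)\Big|^2\le Ce^{2\|\rho\|_r^r/r}.
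\]
Average over the arguments of the $z_k$. As $\alpha_k-\rho_k^r\ge1/2$ for $k\in I\cap\supp\alpha$, we get
\begin{equation}\label{eq:parseval}
\sum_\alpha|c_\alpha|^2\rho^{2\alpha}\,W(I\cap\supp\alpha)\le Ce^{2\|\rho\|_r^r/r}.
\end{equation}
Now write $\alpha=(\alpha',\beta)\in\N_0^n\times\N_0^I$ and put $a_{\alpha'}=\sum_{\supp\beta\in\mathcal A}|c_{\alpha',\beta}|x_I^\beta$. The sum of $x_I^{2\beta}\rho_I^{-2\beta}$ over all $\beta$ with support $A$ equals $q^A$. So by Cauchy--Schwarz
\[
a_{\alpha'}^2\le\Big(\sum_\beta|c_{\alpha',\beta}|^2\rho_I^{2\beta}\,W(\supp\beta)\Big)\sum_{A\in\mathcal A}\frac{q^A}{W(A)}\,.
\]
Since \eqref{eq:parseval} holds for all $\rho_1,\dots,\rho_n$, Lemma \ref{lem:tensor} applies to a multiple of $(a_{\alpha'})$ and gives the assertion.
\end{proof}

\subsection{Summation over the scales}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
For $i\ge j_0$ put $\mu_i=\sum_{k\in\Gamma_i}x_k^s$ and $t_i=2^ix_{2^{i-1}}^s$. Monotonicity and \eqref{eq:hyp} give
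\begin{equation}\label{eq:ti}
x_k^s\le2^{-i}t_i\quad(k\in\Gamma_i),\qquad t_i\le2\cdot2^{i/(4p)},\qquad t_{i+1}\le4\mu_i .
\end{equation}
Moreover $\sum_{k>2^{j_0-1}}x_k^{2s}\le1$, so by Lemma \ref{lem:phi}(1)
\begin{equation}\label{eq:Pi}
\Pi_i\asymp\Pi_j\exp\Big(\frac{\mu_{j+1}+\dots+\mu_i}s\Big)\qquad(i>j\ge j_0-1).
\end{equation}

In Lemma \ref{lem:key} we may take $n'$ as large as we like. On distant blocks we shall use the following parameters. For $i>j\ge j_0$ let
\begin{equation}\label{eq:far}
\delta_k=\rho_k^r=2^{-i}(i-j)^{-2}\qquad(k\in\Gamma_i).
\end{equation}
The sum of these $\delta_k$ over all $i>j$ is less than $1$, and $\eta_k\ge2^{i/p}$. By \eqref{eq:ti} and $i\ge40$ we have $x_k^2/\rho_k^2\le(1+t_i)^2(i-j)^22^{-i}\le1/2$. Therefore
\begin{equation}\label{eq:farsum}
\sum_{k\in\Gamma_i}\frac{q_k}{\eta_k}\le(1+t_i)^2(i-j)^2\,2^{-i/p}.
\end{equation}

\smallskip\noindent
\emph{Step 1.} Consider the $\alpha$ whose support has fewer than $p$ elements beyond $2^{j_0}$. Apply Lemma \ref{lem:key} with $n=2^{j_0}$ and with the parameters \eqref{eq:far} for $j=j_0$. By \eqref{eq:ti} and \eqref{eq:farsum},
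\[
\sum_{|A|<p}\frac{q^A}{W(A)}\le\sum_{|A|<p}\frac{q^A}{\eta^A}\le\Big(1+\sum_k\frac{q_k}{\eta_k}\Big)^p\le C.
\]
So these $\alpha$ contribute at most $C\Pi_{j_0}$.

\smallskip\noindent
\emph{Step 2.} For every other $\alpha$, the $p$-th largest element of $\supp\alpha$ lies in a block $\Gamma_j$ with $j>j_0$. Fix such a $j$, and let $\Sigma_j$ be the corresponding part of $\sum|c_\alpha(F)|x^\alpha$. We apply Lemma \ref{lem:key} with $n=2^{j-2}$. The family $\mathcal A$ consists of the sets with at least $p$ elements beyond $2^{j-1}$ and fewer than $p$ beyond $2^j$. For $i\ge j+2$ we use \eqref{eq:far}. On $N=\Gamma_{j-1}\cup\Gamma_j\cup\Gamma_{j+1}$ we take $\delta_k=2^{-j}$ and $\rho_k^r=x_k^s+2^{-j}$. With $\tau_k=1+2^jx_k^s$ we then have
\[
\eta_k=\frac{2^{j/p}}{\tau_k}\,,\qquad q_k\le\frac{x_k^s}{1-x_k^s}\qquad(k\in N).
\]
Put $t=1+t_j$. Then $\tau_k\ge t$ on $\Gamma_{j-1}$, and $\tau_k\le t$ on $\Gamma_j\cup\Gamma_{j+1}$.

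Let $A\in\mathcal A$, and write $A'=A\cap N$, $A''=A\setminus N$ and $l=|A''|<p$. Then
\[
W(A)\ge\eta^{A''}\,2^{j(p-l)/p}\,e_{p-l},
\]
where $e_{p-l}$ is the elementary symmetric function of order $p-l$ of the numbers $1/\tau_k$, $k\in A'$. Since $A'$ has at least $p-l$ elements in $\Gamma_j\cup\Gamma_{j+1}$, we always have $e_{p-l}\ge t^{-p}$. For large $t$ we use $\Gamma_{j-1}$ instead. Let
\[
Z=Z(A')=\sum_{k\in A'\cap\Gamma_{j-1}}\frac1{\tau_k}\,.
\]
Each term is at most $1/t$. So if $t\ge32p$ and $Z\ge1/16$, then
$e_{p-l}\ge(Z-p/t)^{p-l}/(p-l)!\ge32^{-p}/p!$. Hence in all cases
\begin{equation}\label{eq:W}
\frac1{W(A)}\le C\,2^{-j}\big(1+t^p\mathbf 1_{\{Z<1/16\}}\big)\prod_{k\in A''}\frac{2^{j/p}}{\eta_k}\,.
\end{equation}

To sum over $A'$, regard it as a random subset of $N$ which contains each $k$ independently with probability $x_k^s$. Then $q^{A'}$ is at most $\prod_{k\in N}(1-x_k^s)^{-1}$ times the probability of $A'$. If $t\ge4$, then for $k\in\Gamma_{j-1}$ we have $x_k^s/\tau_k=2^{-j}(1-1/\tau_k)\ge\frac34\,2^{-j}$, so that $\EE Z\ge3/16$. Using $1-e^{-a}\ge a/2$ on $[0,1]$ we obtain
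\[
\PP(Z<1/16)\le e^{t/16}\,\EE e^{-tZ}\le e^{t/16}e^{-t\,\EE Z/2}\le e^{-t/32}.
\]
Thus the bracket in \eqref{eq:W} has expectation at most $C$, whatever the value of $t$. In the same way $\PP(|A'\cap\Gamma_{j+1}|<p)\le e^pe^{-\mu_{j+1}/2}$, and this event is independent of $Z$. It follows that
\[
\sum_{A\in\mathcal A}\frac{q^A}{W(A)}\le C\,2^{-j}e^{\mu_{j-1}+\mu_j+\mu_{j+1}}\,e^{-\mu_{j+1}/2}\,(1+Q)^p,
\qquad Q=2^{j/p}\sum_{k>2^{j+1}}\frac{q_k}{\eta_k}\,.
\]
By \eqref{eq:farsum} and the last inequality of \eqref{eq:ti},
\[
1+Q\le C\sup_{i>j}\,(1+\mu_i)^2\,2^{-(i-j)/(2p)}.
\]
Also $\sum_{k\in I}\rho_k^r\le\mu_{j-1}+\mu_j+\mu_{j+1}+3$. Put $\omega_i=2^{-i/2}\Pi_i$. Since $\frac1r+\frac12=\frac1s$, Lemma \ref{lem:key} and \eqref{eq:Pi} give
\begin{equation}\label{eq:Sigma}
\Sigma_j\le C\sum_{i>j}2^{-(i-j)/4}\,\omega_{j+1}\,e^{-\mu_{j+1}/4}(1+\mu_i)^p .
\end{equation}

\smallskip\noindent
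\emph{Step 3.} We claim that for $i>j$
\[
\omega_{j+1}\,e^{-\mu_{j+1}/4}(1+\mu_i)^p\le C(i-j)^p(\omega_{j+1}+\omega_i).
\]
This is clear if $i=j+1$ or if $\mu_i\le4(i-j)$. In the remaining case \eqref{eq:Pi} yields
\[
\omega_i/\omega_{j+1}\ge c\,2^{-(i-j)/2}e^{\mu_i/2}\ge c\,e^{\mu_i/4}\ge c(1+\mu_i)^p,
\]
which proves the claim. Inserting it into \eqref{eq:Sigma} and summing over $j$, we get $\sum_{j>j_0}\Sigma_j\le C\sum_{j>j_0}\omega_j$.
\end{proof}

\section{The probabilistic method}

Random polynomials are the standard source of necessary conditions for monomial convergence; see \cite{Ba,BDS,Boas,DMP,GMMS}. One such polynomial gives information on one scale. To obtain the convergence of a series we have to add up polynomials from all scales while keeping the norm bounded.

\begin{theorem}\label{thm:lower}
Let $u\in\monH$. Then $L(u)<\infty$ and
\[
\sum_{j\ge1}\frac{\Omega_{2^j}}{\sqrt{2^j\,\Lambda_{2^{j-1}}}}<\infty .
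\]
\end{theorem}

\subsection{Random polynomials}

We need a variant of the Kahane--Salem--Zygmund inequality which takes into account the degree and the mass in each block. It is proved by the usual net argument.

\begin{lemma}\label{lem:ksz}
Let $j\ge2$ and $D_0,\dots,D_j\ge1$. Let $(a_\alpha)$ be a nonnegative family indexed by those $\alpha\in\N_0^{2^j}$ which satisfy $\sum_{k\in\Gamma_i}\alpha_k\le D_i$ for all $i\le j$. Put
\[
\sigma(w)=\Big(\sum_\alpha a_\alpha^2|w^\alpha|^2\Big)^{1/2},\qquad H=\sum_{i=0}^j2^i\log(2+D_i).
\]
Then there are signs $\veps_\alpha$ such that for all $z\in B_{\ell_r}$
\[
\Big|\sum_\alpha\veps_\alpha a_\alpha z^\alpha\Big|\le C\sqrt H\,\sup_w\sigma(w),
\]
where the supremum is taken over all $w\in\CC^{2^j}$ with
\begin{equation}\label{eq:wz}
\|w_{\Gamma_i}\|_r^r\le\|z_{\Gamma_i}\|_r^r+j^{-4}\qquad(0\le i\le j).
\end{equation}
\end{lemma}

\begin{proof}
Consider the $j^{4(j+1)}$ sets $K=\{w:\|w_{\Gamma_i}\|_r\le R_i,\ 0\le i\le j\}$ with $R_i^r\in j^{-4}\{1,\dots,j^4\}$. For every $z$, one of them contains $(z_k)_{k\le2^j}$ and consists of points satisfying \eqref{eq:wz}.

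A polynomial of degree at most $D$ which is bounded by $1$ on the unit ball of a complex normed space is bounded by $e$ on the ball of radius $1+1/D$. By Cauchy's inequality it is $eD$-Lipschitz on the unit ball. In the $i$-th factor of $K$ take a $\xi_iR_i$-net with at most $(3/\xi_i)^{2|\Gamma_i|}$ points, where $\xi_i=2^{i-j}/(4eD_i)$. Let $\mathcal N_K$ be the product of these nets. Since $\sum_ieD_i\xi_i\le1/2$, every $P=\sum\veps_\alpha a_\alpha z^\alpha$ satisfies $\sup_K|P|\le2\max_{\mathcal N_K}|P|$.

The union of all $\mathcal N_K$ has at most $e^{CH}$ points. For independent random signs, Hoeffding's inequality gives $\PP(|P(w)|>\lambda\sigma(w))\le4e^{-\lambda^2/4}$ at each of them. It remains to take for $\lambda$ a large multiple of $\sqrt H$.
\end{proof}

We also need a rough bound for the Poisson distribution.

\begin{lemma}\label{lem:poisson}
For $\mu\ge1$ and $R,V\ge0$,
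\[
e^{-V}\sum_{d\ge0,\ |d-\mu|\le R\sqrt\mu}\frac{V^d}{d!}\le\exp\Big(R+1-\frac{|V-\mu|}{2\sqrt\mu}\Big).
\]
\end{lemma}

\begin{proof}
Put $\lambda=\mu^{-1/2}$. For either sign, $1\le e^{R\pm\lambda(d-\mu)}$ in the range of summation. So the left side is at most $\exp(R\mp\lambda\mu+V(e^{\pm\lambda}-1))$. If $V\le\mu$, use the upper sign and $e^\lambda-1\le\lambda+\lambda^2$. If $V\ge\mu$, use the lower sign and $e^{-\lambda}-1\le-\lambda+\lambda^2/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

We assume $u=u^*$, and we know that $M(u)<\infty$.

\smallskip\noindent
\emph{Step 1: $L(u)$ is finite.} Let $n=2^j$, and put $a_\alpha=\frac{j!}{\alpha!}u^{(s-1)\alpha}$ for $\alpha\in\N_0^n$ with $|\alpha|=j$. Then $\sum a_\alpha u^\alpha=S_n^j$, and by H\"older's inequality
\[
\sigma(w)^2\le j!\Big(\sum_{k\le n}u_k^{2s-2}|w_k|^2\Big)^j\le j!\,S_n^{j(1-2/r)}\|w\|_r^{2j}.
\]
Lemma \ref{lem:ksz} with $D_i=j$ gives $S_n^{j/s}\le M(u)C^j\sqrt{j!}$. Hence $S_{2^j}^{1/s}\le C\sqrt j$. So $L(u)<\infty$, and \eqref{eq:decay} is available.

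\smallskip\noindent
\emph{Step 2: reduction to essential terms.} Put $\lambda_j=\Lambda_{2^{j-1}}$ and $T_{m,j}=(2^j\lambda_jm)^{-1/2}E_{m,2^j}$. We have to show that $\sum_{m,j}T_{m,j}<\infty$. Call $(m,j)$ \emph{essential} if
\begin{equation}\label{eq:ess}
j\ge j_1,\qquad c_1j\le m\le j/c_1,\qquad S_{2^j}\ge c_1j^{1-\theta},\qquad m^\theta\sum_{k\in\Gamma_j}u_k^s\ge c_1 .
\end{equation}
If $c_1>0$ is small enough, then for any $j_1$ it suffices to sum over essential pairs.

Indeed, if $j\ge2$ and the last condition fails, then Lemma \ref{lem:phi}(1) gives $E_{m,2^j}\le\frac65E_{m,2^{j-1}}$, whence $T_{m,j}\le\frac9{10}T_{m,j-1}$. So the full sum is at most ten times the sum over the other pairs. Next, by \eqref{eq:crude}, the pairs with $C_0m^\theta S_{2^j}\le\frac{\kappa m}{2r}+\frac j{10}$ have a finite sum. Since $S_{2^j}\le Cj^{1-\theta}$, the opposite inequality forces the second and third conditions in \eqref{eq:ess}. Finally, only finitely many pairs with the second condition have $j<j_1$.

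We fix $c_1$, and then $\veps\in(0,1/2)$ such that $S_{2^{\lfloor\veps j\rfloor}}\le\frac{c_1}2j^{1-\theta}$ for large $j$. The number $j_1$ will be taken as large as needed. For an essential pair put
\[
i_0=\lfloor\veps j\rfloor,\quad I=(2^{i_0},2^j]\cap\N,\quad U=\sum_{k\in I}u_k^s,\quad x=m^{1/r}u,\quad\mu=\sum_{k\in I}x_k^s=m^\theta U.
\]
Then $U\asymp j^{1-\theta}$ and $\mu\asymp j$. By \eqref{eq:decay} and the definition of $\lambda_j$,
\begin{equation}\label{eq:small}
\sum_{k\in I}x_k^{2s}\le Cj\,2^{-i_0/2},\qquad
\sum_{k\in\Gamma_i}x_k^s\le m^\theta2^{i-1}u_{2^{i-1}}^s\le Ce^{\lambda_j}\quad(i_0<i\le j).
\end{equation}

\smallskip\noindent
\emph{Step 3: coefficients for an essential pair.} For each $k\le2^{i_0}$ there is an admissible sequence $(a_d^{(k)})_d$ which vanishes for $d>Cj$ and satisfies
\[
\sum_da_d^{(k)}x_k^d\ge(1-2^{1-j})\phi(x_k).
\]
To get it, truncate an almost extremal sequence. This is possible because $\phi\ge1$ and, by \eqref{eq:ad}, $a_dx_k^d\le2^{-d}$ for $d\ge2^rem$.

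For a constant $R\ge1$, let $\mathcal A$ be the family of all $A\subset I$ such that
\[
|A\cap\Gamma_j|\ge4p,\qquad\big||A|-\mu\big|\le R\sqrt\mu,\qquad|A\cap\Gamma_i|\le R\,2^{j-i}e^{\lambda_j}\quad(i_0<i\le j).
\]
Choose $A\subset I$ at random, including each $k$ independently with probability $x_k^s/(1+x_k^s)$. We use Le Cam's inequality \cite{LC}: the law of a sum of independent Bernoulli variables with means $\pi_k$ is within $\sum\pi_k^2$, in total variation, of the Poisson law with the same mean. Together with \eqref{eq:ess} and \eqref{eq:small}, it shows that the first condition has probability at least some $c_2>0$. By the inequalities of Chebyshev and Markov and by \eqref{eq:small}, the other conditions fail with probability at most $C/R$. So we can fix $R$, independently of $(m,j)$, such that $\PP(\mathcal A)\ge c_2/2$.

Put $b_A=e^{-(1/2-1/r)\mu}\prod_{k\in A}x_k^{s-1}$. By \eqref{eq:small} and Lemma \ref{lem:phi}(1),
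\[
\sum_{A\in\mathcal A}b_Ax^A=e^{-(1/2-1/r)\mu}\,\PP(\mathcal A)\prod_{k\in I}(1+x_k^s)\ge c\,e^{\mu/s}\ge c\prod_{k\in I}\phi(x_k).
\]
If $\alpha\in\N_0^{2^j}$ and $\alpha_I$ is the indicator of a set $A\in\mathcal A$, define
\[
a_{m,\alpha}=e^{-m/r}\,m^{|\alpha|/r}\,b_A\prod_{k\le2^{i_0}}a^{(k)}_{\alpha_k}.
\]
Otherwise let $a_{m,\alpha}=0$. Since $(1-2^{1-j})^{2^{i_0}}\ge1/2$, we have
\begin{equation}\label{eq:value}
\sum_\alpha a_{m,\alpha}u^\alpha\ge c\,E_{m,2^j}.
\end{equation}

\smallskip\noindent
\emph{Step 4: localization of the variance.} For $\zeta\in\CC^I$ put
\[
\Theta(\zeta)=\sum_{A\in\mathcal A}b_A^2|\zeta^A|^2,\qquad y=\|\zeta\|_r^r,\qquad y'=\|\zeta_{\Gamma_j}\|_r^r,\qquad V=\mu^{1-2/r}y^{2/r}.
\]
By H\"older's inequality $\sum_{k\in I}x_k^{2s-2}|\zeta_k|^2\le V$. So the sets of size $d$ contribute at most $e^{-(1-2/r)\mu}V^d/d!$ to $\Theta(\zeta)$. Lemma \ref{lem:poisson} and \eqref{eq:amgm} give
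\begin{equation}\label{eq:b1}
\Theta(\zeta)\le Ce^{2y/r}\exp\Big(-\frac{\sqrt\mu}2\,\big|(y/\mu)^{2/r}-1\big|\Big).
\end{equation}
Every term of $\Theta$ has degree at least $8p\ge4r$ in the variables $|\zeta_k|$, $k\in\Gamma_j$. If $0<y'<1$, multiply these variables by $(y')^{-1/r}$, which increases $y$ by at most $1$, and apply \eqref{eq:b1} at the new point. This proves that for all $\zeta$
\begin{equation}\label{eq:b2}
\Theta(\zeta)\le Ce^{2y/r}\min(1,y')^4 .
\end{equation}
Let $\sigma_m(w)^2=\sum_\alpha a_{m,\alpha}^2|w^\alpha|^2$ for $w\in\CC^{2^j}$. We use admissibility for $k\le2^{i_0}$, and the geometric mean of \eqref{eq:b1} and \eqref{eq:b2} at $\zeta=m^{1/r}w_I$. The result is
\begin{equation}\label{eq:sigmam}
\sigma_m(w)\le C\,e^{m(\|w\|_r^r-1)/r}\,\min\big(1,j\|w_{\Gamma_j}\|_r^r\big)\,e^{-c\sqrt j\,|g_m-1|},
\end{equation}
where $g_m=\big(m^{1-\theta}\|w_I\|_r^r/U\big)^{2/r}$.

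Now fix $j$ and let $m$ vary in $[c_1j,j/c_1]$. Note that $I$ and $U$ do not depend on $m$. There is $c_3>0$ such that $\|w_I\|_r^r\le2c_3$ implies $g_m\le1/2$ for all these $m$. If $\|w_I\|_r^r>2c_3$, then $g_{m+1}-g_m\ge c/j$. Hence
\begin{equation}\label{eq:summ}
\sum_{c_1j\le m\le j/c_1}\frac{e^{-c\sqrt j\,|g_m-1|}}{\sqrt m}\le
\begin{cases}Cj^{-3}&\text{if }\|w_I\|_r^r\le2c_3,\\ C&\text{otherwise.}\end{cases}
\end{equation}

\smallskip\noindent
\emph{Step 5: one polynomial for each scale.} For each $j$ which occurs in an essential pair, apply Lemma \ref{lem:ksz} to $a_\alpha=\sum_mm^{-1/2}a_{m,\alpha}$, where the sum runs over the $m$ for which $(m,j)$ is essential. We may take $D_i=Cj2^i$ for $i\le i_0$ and $D_i=R2^{j-i}e^{\lambda_j}$ for $i>i_0$. So $H\le C2^j\lambda_j$. With the signs given by the lemma, put $P_j=(2^j\lambda_j)^{-1/2}\sum\veps_\alpha a_\alpha z^\alpha$. By \eqref{eq:value},
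\begin{equation}\label{eq:Pjvalue}
\sum_\alpha|c_\alpha(P_j)|u^\alpha\ge c\sum_{m\,:\,(m,j)\text{ essential}}T_{m,j}.
\end{equation}

Let $z\in B_{\ell_r}$ and $\nu_i=\sum_{k>2^i}|z_k|^r$. Every $w$ with \eqref{eq:wz} satisfies
\[
\|w\|_r^r\le1-\nu_j+2j^{-3},\qquad\|w_{\Gamma_j}\|_r^r\le\nu_{j-1}-\nu_j+j^{-4},\qquad\|w_I\|_r^r\le\nu_{i_0}+j^{-3}.
\]
By Minkowski's inequality $\sigma\le\sum_mm^{-1/2}\sigma_m$. So \eqref{eq:sigmam} and \eqref{eq:summ} show that $|P_j(z)|\le C(h_j+j^{-3})$, where, with $c_4=c_1/r$,
\[
h_j=e^{-c_4j\nu_j}\,\min\big(1,j(\nu_{j-1}-\nu_j)\big)\,\mathbf 1_{\{\nu_{\lfloor\veps j\rfloor}>c_3\}}.
\]
Let $J$ be the least positive integer with $\nu_J\le c_3$. For $j<J$ we have $h_j\le e^{-c_3c_4j}$, and for $j\ge J/\veps$ we have $h_j=0$. For $J\le j<J/\veps$,
\[
h_j\le\veps^{-1}e^{-c_4J\nu_j}\min\big(1,J(\nu_{j-1}-\nu_j)\big)\le C\big(e^{-c_4J\nu_j}-e^{-c_4J\nu_{j-1}}\big),
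\]
and these terms telescope. Thus $\sum_j|P_j(z)|\le C$, uniformly in $z\in B_{\ell_r}$.

The last variable of every monomial of $P_j$ has its index in $\Gamma_j$, so different $P_j$ have no monomial in common. Testing $M(u)$ on the partial sums of $\sum_jP_j$ and using \eqref{eq:Pjvalue}, we find that the sum of $T_{m,j}$ over all essential pairs is at most $CM(u)$. \qed

\section{Monomial convergence}

We now combine the two preceding sections, and then evaluate the resulting series.

\subsection{The series criterion}

\begin{theorem}\label{thm:series}
Let $2\le r<\infty$ and $u\in B_{\ell_r}$.
\begin{enumerate}
\item[(1)] If $\sum_nn^{-3/2}\,\Omega_n<\infty$, then $u\in\monH$.
\item[(2)] If $u\in\monH$, then $\sum_nn^{-3/2}\,\Omega_n/\sqrt{\Lambda_n}<\infty$ and $\Lambda_n=O(\log\log n)$.
\end{enumerate}
In particular, if $u_n^*=O\big(n^{-1/s}(\log n)^{-1/r}\big)$, then $u\in\monH$ if and only if \eqref{eq:series} holds.
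\end{theorem}

\begin{proof}
Part (2) follows from Theorem \ref{thm:lower} and \eqref{eq:decay}, because $\Omega_n$ and $\Lambda_n$ are nondecreasing. The growth condition in the last statement says exactly that $(\Lambda_n)$ is bounded. It remains to prove (1).

Let $u=u^*$. By assumption $\sum_j2^{-j/2}\Omega_{2^j}<\infty$. In particular $E_{j,2^j}\le C\sqrt j\,2^{j/2}$, so Lemma \ref{lem:phi}(3) gives $j^\theta S_{2^j}\le Cj$. Hence $L(u)<\infty$. By \eqref{eq:decay}, the sequence $x=m^{1/r}u$ satisfies \eqref{eq:hyp} for some $j_0(m)$ with $40\le j_0(m)\le C\log(m+1)$.

Let $P$ be a polynomial with $\|P\|_\infty\le1$ and homogeneous parts $P_d$. For $m\ge1$ put
\[
\chi_m(d)=\Big(1-\frac{|d-m|}{\lceil\sqrt m\rceil}\Big)_+,\qquad Q_m=\sum_d\chi_m(d)P_d .
\]
The $\chi_m(d)$ are the Fourier coefficients of a modulated Fej\'er kernel, so $\|Q_m\|_\infty\le1$. Only degrees $d$ with $|d-m|<\sqrt m$ occur in $Q_m$. For these $d$ and all $t>0$,
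\[
d\log t=d\log\frac{mt}d+d\log\frac dm\le m(t-1)+\frac{(d-m)^2}m\le m(t-1)+1 .
\]
By the maximum principle on complex lines, $|Q_m(z)|\le\max_d\|z\|_r^d$ for all $z$, the maximum being over the same degrees. Therefore $F(z)=e^{(m-1)/r}Q_m(m^{-1/r}z)$ satisfies \eqref{eq:fock}, and Theorem \ref{thm:upper} gives
\[
\sum_\alpha\chi_m(|\alpha|)\,|c_\alpha(P)|u^\alpha\le CE_{m,2^{j_0(m)}}+C\sum_j2^{-j/2}E_{m,2^j}.
\]
Multiply by $m^{-1/2}$ and sum over $m$. For $d\ge1$ we have $\sum_mm^{-1/2}\chi_m(d)\ge c$, as one sees from the terms with $d\le m\le d+\sqrt d/2$. By \eqref{eq:crude} and \eqref{eq:decay}, $E_{m,2^{j_0(m)}}\le\exp(-\kappa m/r+Cm^\theta\log(m+1))$, which is summable. Hence
\[
M(u)\le C+C\sum_j2^{-j/2}\Omega_{2^j}<\infty.\qedhere
\]
\end{proof}

\subsection{The threshold and the critical case}

The function $\phi$ does not appear in the remaining statements. The first of them needs no regularity of $u$. For $r=2$ it closes the gap between the two inequalities in \eqref{eq:gmms}.

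\begin{theorem}\label{thm:threshold}
Let $2\le r<\infty$ and $u\in B_{\ell_r}$.
\begin{enumerate}
\item[(1)] If $\|u\|_r^r+L(u)^r<1$, then $u\in\monH$. If $\|u\|_r^r+L(u)^r>1$, then $u\notin\monH$.
\item[(2)] Suppose that $\|u\|_r^r+L(u)^r=1$ and $u_n^*=o(n^{-1/s})$. Put
\[
\Delta(u)=\limsup_{n\to\infty}\Big(\sum_{(\log n)^{2/(r+2)}<k\le n}(u_k^*)^s-L(u)^s(\log n)^{\frac r{r+2}}\Big).
\]
If $\Delta(u)<0$, then $u\in\monH$. If $\Delta(u)>0$, then $u\notin\monH$.
\end{enumerate}
\end{theorem}

For the proof we need the size of $\Omega_n$.

\begin{lemma}\label{lem:Omega}
Let $u=u^*\in B_{\ell_r}$ with $L(u)<\infty$. Then
\[
\log\Omega_n=\tfrac12\kappa^{-2/r}S_n^{2/s}+O\big((\log n)^\theta\log\log n\big).
\]
If moreover $ku_k^s\to0$, then, with $K=(\log n)^\theta$ and $\widetilde S_n=\sum_{K<k\le n}u_k^s$,
\[
\log\Omega_n=\tfrac12\kappa^{-2/r}\widetilde S_n^{\,2/s}+o(K).
\]
\end{lemma}

\begin{proof}
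Let $C_1$ be large. By \eqref{eq:crude} and \eqref{eq:decay}, the terms with $m>C_1\log n$ contribute $O(1)$ to $\Omega_n$, while $E_{1,n}\ge e^{-1/r}$. For the other $m$ we have $m\sum_{k>n}u_k^r=O(1)$. Hence
\begin{equation}\label{eq:max}
\log\Omega_n=\max_{m\le C_1\log n}\Big(-\frac{\kappa m}r+\sum_{k\le n}\gamma(m^{1/r}u_k)\Big)+O(\log\log n).
\end{equation}
For $0\le S\le S_n$, the function $t\mapsto-\kappa t/r+t^\theta S/s$ on $[0,\infty)$ has its maximum at $t=(S/\kappa)^{2/s}$, and the maximal value is $\frac12\kappa^{-2/r}S^{2/s}$. At the integer $\lfloor t\rfloor+1\le C_1\log n$ the value is smaller by at most $1$.

So it suffices to estimate the sum in \eqref{eq:max}. By Lemma \ref{lem:phi}(2) and \eqref{eq:decay}, it differs from $m^\theta S_n/s$ by at most
\[
Cm^\theta S_{m^2}+Cm^{2\theta}\sum_{k>m^2}u_k^{2s}\le Cm^\theta\log(m+1).
\]
This gives the first formula. Since $m^\theta\le CK$, the same sum differs from $m^\theta\widetilde S_n/s$ by at most
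\[
C\sum_{k\le K}\log(1+CKu_k^s)+CK^2\sum_{k>K}u_k^{2s}.
\]
If $ku_k^s\to0$, the second term is $o(K)$. For every $\delta>0$, the first sum is at most $O_\delta(\log K)+K\int_0^1\log(1+\delta/t)\,dt$, so it is $o(K)$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
By Theorem \ref{thm:lower} we may assume that $L(u)<\infty$. If $u\in\monH$, then summing over $[n,2n]$ in Theorem \ref{thm:series}(2) gives
\begin{equation}\label{eq:nec}
\Omega_n=O\big(\sqrt{n\log\log n}\,\big).
\end{equation}
By Lemma \ref{lem:Omega}, $\limsup_n\log\Omega_n/\log n=\frac12(L(u)^r/\kappa)^{2/r}$. If $L(u)^r<\kappa$, then $\sum n^{-3/2}\Omega_n$ converges. If $L(u)^r>\kappa$, then \eqref{eq:nec} fails. This proves (1).

In (2) we have $L(u)^s=\kappa^\theta$. For fixed real $\delta$,
\[
\tfrac12\kappa^{-2/r}\big(\kappa^\theta(\log n)^{1-\theta}+\delta\big)^{2/s}=\tfrac12\log n+\Big(\frac\delta{s\kappa^\theta}+o(1)\Big)(\log n)^\theta .
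\]
We combine this with the second formula of Lemma \ref{lem:Omega}. If $\Delta(u)<0$, then $\Omega_n\le\sqrt n\,e^{-c(\log n)^\theta}$ for large $n$, and Theorem \ref{thm:series}(1) applies. If $\Delta(u)>0$, then $\Omega_n\ge\sqrt n\,e^{c(\log n)^\theta}$ infinitely often, and \eqref{eq:nec} fails.
\end{proof}

We can now decide all multiples of the sequences considered in \cite[Theorem 5.5]{BDS}, including those with the critical exponent and the critical constant.

\begin{corollary}\label{cor:power}
Let $2\le r<\infty$, $a>0$, $\beta\ge0$ and $v_n=n^{-1/s}(\log(n+2))^{-\beta}$. Then $av\in\monH$ if and only if either $\beta>1/r$ and $a\|v\|_r<1$, or
\[
\beta=\frac1r\qquad\text{and}\qquad a^r\Big(\|v\|_r^r+\Big(1+\frac2r\Big)^{1+\frac r2}\Big)\le1 .
\]
Moreover, both inclusions in \eqref{eq:main} are strict.
\end{corollary}

\begin{proof}
We have $L(v)=0$ for $\beta>1/r$ and $L(v)=\infty$ for $\beta<1/r$. For $\beta=1/r$,
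\[
\sum_{k\le n}v_k^s=\Big(1+\frac2r\Big)(\log n)^{1-\theta}+O(1),
\]
so $L(v)^r=(1+2/r)^{1+r/2}$. Theorem \ref{thm:threshold}(1) settles everything except the case of equality. In that case $\Delta(av)=-\infty$, because the omitted initial sum tends to infinity. So $av\in\monH$, and the first inclusion in \eqref{eq:main} is strict.

For the second inclusion keep $\beta=1/r$, and define $w\ge0$ by $w_k^s=v_k^s+(k\log(k+2))^{-1}$. Choose $a$ with $\|aw\|_r^r+L(aw)^r=1$. The added terms leave $L$ unchanged and increase the $n$-th partial sum by $\log\log n+O(1)$. The omitted initial sum is $O((\log\log n)^{1-\theta})$. Hence $\Delta(aw)=+\infty$ and $aw\notin\monH$.
\end{proof}

Next we give the optimal form of \eqref{eq:bds}. It shows in particular that $\veps=0$ is allowed there.

\begin{corollary}\label{cor:mult}
Let $2\le r<\infty$. A sequence $b$ satisfies $b\cdot B_{\ell_r}\subset\monH$ if and only if
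\[
\sup_k|b_k|\le1\qquad\text{and}\qquad\sum_{k\le n}(b_k^*)^2=O(\log n).
\]
\end{corollary}

\begin{proof}
Assume the two conditions, and let $w\in B_{\ell_r}$. Then $bw\in B_{\ell_r}$. Changing finitely many coordinates does not affect $L$, so H\"older's inequality gives $L(bw)\le C\|(w_k)_{k>l}\|_r$ for every $l$, with $C$ depending on $b$. Thus $L(bw)=0$, and Theorem \ref{thm:threshold} applies.

Conversely, the inclusion implies $\sup|b_k|\le1$ and $L(bw)<\infty$ for all $w\in\ell_r$. So the operators $w\mapsto(bw)_A/\sqrt{\log(|A|+1)}$ from $\ell_r$ to $\ell_s$, with $A$ finite and nonempty, are pointwise bounded. By the uniform boundedness principle their norms $\|b_A\|_2/\sqrt{\log(|A|+1)}$ are bounded.
\end{proof}

The critical case disappears for the Fr\'echet space $H_b(B_{\ell_r})$ of holomorphic functions on $B_{\ell_r}$ which are bounded on every smaller concentric ball.

\begin{corollary}
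For $2\le r<\infty$ we have $\mon H_b(B_{\ell_r})=\{u:\|u\|_r^r+L(u)^r<1\}$.
\end{corollary}

\begin{proof}
If $\|u\|_r^r+L(u)^r<R^r<1$, apply Theorem \ref{thm:threshold} to $u/R$ and $f(R\,\cdot)$. Conversely, let $u\in\mon H_b(B_{\ell_r})$. The uniform boundedness principle gives $R\in(\|u\|_r,1)$ such that $\sum|c_\alpha(f)u^\alpha|\le C\sup_{RB_{\ell_r}}|f|$ for all $f$. Then $M(u/R)<\infty$, so $\|u\|_r^r+L(u)^r\le R^r$.
\end{proof}

\begin{remark}
Here is a counterexample to the conjecture in \cite[Remark 5.8]{BDS}. Take the sequence $av$ of Corollary \ref{cor:power} with $\beta=1/r$ and $a$ small, and increase its first coordinate until the resulting sequence $u$ satisfies $1-L(av)^r<\|u\|_r^r<1$. Then $u\in B_{\ell_r}\setminus\monH$, although $L(u)=L(av)$ is as small as we please. So for finite $r$, changing a single coordinate inside the ball can destroy monomial convergence.
\end{remark}

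\begin{remark}
The only points of $B_{\ell_r}$ that we leave undecided lie on the surface $\|u\|_r^r+L(u)^r=1$, have unbounded $(\Lambda_n)$, and make the series in Theorem \ref{thm:series}(1) diverge while the one in Theorem \ref{thm:series}(2) converges. The factor $\sqrt{\Lambda_n}$ comes from the logarithm of the degree in Lemma \ref{lem:ksz}. The same logarithm appears in the probabilistic bounds of \cite{KT} for the best rank-one approximation ratio of symmetric tensors. We do not know whether \eqref{eq:series} is necessary for every $u$.
\end{remark}

\end{document}
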